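\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Locating a zero-temperature topological phase transition from thermal images of ultracold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks can recognize topological phases in noisy time-of-flight images, but their labels come from the thermal spin polarization, which in general changes sign away from the band inversion. Here we show that the zero-temperature $\mathbb Z_2$ invariant of a 1D optical Raman lattice can be read from images taken at a finite temperature $T$, with all bands included. The method needs no training labels and no values for the lattice potentials, the temperature, the trap or the detection efficiencies. It applies vertical filters to four image columns and extracts the momentum distributions of a classical gas at $T/2,T/3,\dots$. For an ideal Fermi gas in the local density approximation, we prove that $N$ noisy images give the correct invariant whenever the gaps at the symmetric momenta exceed $N^{-1/2+o(1)}$, and that the exponent $1/2$ is optimal. We further prove that, at every $T>0$, the polarization rule mislabels a finite range of detunings in shallow lattices, however many images are averaged.
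\end{abstract}

\maketitle

\section{Introduction}

Optical Raman lattices have made topological bands available to ultracold atoms \cite{Liu13a,Wu16,Song18}. Their invariants are usually inferred from the spin polarization at symmetric momenta \cite{Liu13b}, and machine learning has reduced the amount of data needed to map a phase diagram \cite{Rem19,Kaming21}. In particular, Zhao \emph{et al.} \cite{Zhao22} trained a convolutional neural network (CNN) on spin-resolved images of a 1D symmetry-protected topological band. Their network classifies single pairs of images at a signal-to-noise ratio where the conventional analysis needs extensive averaging.

The transition found in this way is a feature of the thermal state. The labels of Ref.~\cite{Zhao22} are signs of the thermal polarization, and the output is compared with a finite-temperature prediction. Song \emph{et al.} \cite{Song18} had already found that temperature narrows the apparent topological region. Recent work has made learned transitions interpretable \cite{Cybinski26} and related them to the Fisher information of the data \cite{Arnold23,Issa26}, but it does not identify them with a band inversion. A recent proposal for reading Chern numbers from snapshots concerns the ground state \cite{Wan26}. One can get past thermal occupation by subtracting modeled higher-band populations \cite{Wu16,Yi23}, by adding a spectroscopic probe \cite{Cheuk12}, or by interfering several copies of the gas \cite{Cotler19}. To our knowledge, no earlier analysis of plain thermal images is guaranteed to return the invariant of the ground band without a calibrated model.

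Here we give such an analysis. Fermi statistics writes the energy spectrum into the vertical profile of each image column, which the conventional analysis integrates out. We show that four columns determine the invariant exactly, and we construct filters that read it. We then prove that this readout can be made almost as precise as any analysis, even one that knows every parameter except the detuning. The work is theoretical, and we report no experiment or simulation.

\section{Experimental setting}

We consider noninteracting spin-$1/2$ fermions in a 1D Raman lattice, free to move in the transverse directions. We set $\hbar=k_0=E_r=k_B=1$, so that the lattice constant is $\pi$. The Hamiltonian along the lattice is
\begin{equation}
H=-\partial_x^2+\begin{pmatrix}V_\uparrow(x)+\delta/2&\mathcal M(x)\\ \mathcal M(x)&V_\downarrow(x)-\delta/2\end{pmatrix}.
\end{equation}
References \cite{Song18,Zhao22} have $V_\sigma\propto\cos^2x$ and $\mathcal M\propto\cos x$. We allow any even, $\pi$-periodic $V_\sigma$ and any even $\mathcal M$ with $\mathcal M(x+\pi)=-\mathcal M(x)$, subject to the bounds below.

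The Hamiltonian couples a plane wave $\ket{k,\sigma}$ only to $\ket{k+2l,\sigma}$ and $\ket{k+2l+1,\bar\sigma}$, where $l\in\mathbb Z$ and $\bar\sigma$ is the opposite spin. We call the span of these waves a fiber. The $\Gamma$ fiber contains $\ket{0,\uparrow}$ and the $M$ fiber contains $\ket{0,\downarrow}$. On each of the two, the reflection $R:x\to-x$ separates even levels $e_0\le e_1\le\dots$ from odd levels $o_0\le o_1\le\dots$. We define the signed gap $\Delta=e_0-o_0$.

The $\mathbb Z_2$ invariant is the product, over $\Gamma$ and $M$, of the ground-band eigenvalues of the site-centered mirror $\psi(x)\to\sigma_z\psi(\pi-x)$. On $s$ orbitals this mirror reduces to $\sigma_z$, which gives the polarizations $\pm1$ of Refs.~\cite{Song18,Zhao22}. It equals $R$ on the $\Gamma$ fiber and $-R$ on the $M$ fiber. Therefore
\begin{equation}
(-1)^\nu=-\operatorname{sgn}(\Delta_\Gamma\Delta_M),\label{nu}
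\end{equation}
and a transition is a sign change of $\Delta_\Gamma$ or $\Delta_M$.

A time-of-flight image resolves the horizontal momentum $k$ and the vertical momentum $p$. In the local density approximation it is
\begin{equation}
n_\sigma(k,p)=\gamma_\sigma\int dg(u)\,\bra{k,\sigma}f(H+p^2+u)\ket{k,\sigma},\qquad f(E)=\frac1{e^{\beta E}+1}.\label{image}
\end{equation}
Here $\beta=1/T$ and $\gamma_\sigma$ is a detection efficiency. The variable $u$ is the spin-independent trap potential plus the kinetic energy along the line of sight, minus the chemical potential. Its distribution $g$ is a positive measure that encodes the trap. Shot-to-shot changes of the chemical potential only replace $g$ by its average.

All of these quantities are unknown to the analysis. We fix a number $\Lambda\ge1$ and call a system \emph{admissible} if
\begin{enumerate}
\item $|V_\sigma|,|\mathcal M|,|\delta|\le\Lambda$, and $\mathcal M(x)\ge\Lambda^{-1}\cos x$ on $(0,\pi/2)$;
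\item $\beta,\gamma_\uparrow,\gamma_\downarrow\in[\Lambda^{-1},\Lambda]$;
\item $g$ is supported on $[-\Lambda,\infty)$, $g([-\Lambda,\Lambda])\ge\Lambda^{-1}$, and $\int e^{-\beta u}dg\le\Lambda$.
\end{enumerate}
The last condition keeps the fugacity away from zero and infinity. Below, $C$ and $c$ are positive constants that depend only on $\Lambda$ and may change from line to line.

The data are $N$ independent pairs of images $I_\uparrow,I_\downarrow$. We assume only that
\begin{equation}
|\mathbb E I_\sigma-n_\sigma|\le s_0,\qquad \operatorname{Var}\int wI_\sigma\,dk\,dp\le s^2\int w^2\,dk\,dp\label{noise}
\end{equation}
for every square-integrable $w$. The level $s$ covers photon and atom shot noise, and correlations between pixels are allowed. The level $s_0$ collects systematic deviations from Eq.~\eqref{image}, such as blur.

\section{Construct filters to detect the phase transition}

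We treat each symmetric momentum separately and use two columns for it. For $\Gamma$ they are $\ket A=\ket{0,\uparrow}$ and $\ket B=\ket{1,\downarrow}$, and for $M$ the spins are exchanged. Column $A$ sees only even levels, whereas column $B$ sees both parities. The weights are
\[
a_n=|\langle A|e_n\rangle|^2,\qquad b_n=|\langle B|o_n\rangle|^2,\qquad c_n=|\langle B|e_n\rangle|^2,
\]
with $\sum a_n=\sum(b_n+c_n)=1$. The lowest levels are always visible (Sec.~S1).

\begin{lemma}\label{lem1}
There is $\kappa=\kappa(\Lambda)\in(0,1)$ such that $e_1-e_0$, $o_1-o_0$, $a_0$, $b_0$ and $c_0$ are at least $\kappa$ in every admissible system. All levels are at least $-3\Lambda$, and $e_0,o_0\le1+3\Lambda$. For $E\ge1$, at most $C\sqrt E$ levels lie below $e_0+E$.
\end{lemma}

Now regard a column as a function $U(t)$ of $t=e^{-\beta p^2}$. Expanding $f$ gives, for small $t$,
\begin{equation}
U(t)=\sum_{j\ge1}(-1)^{j-1}m_jt^j,\qquad m_j=\gamma_\sigma Z_j\bra{k,\sigma}e^{-j\beta H}\ket{k,\sigma},\label{series}
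\end{equation}
where $Z_j=\int e^{-j\beta u}dg$. The trap enters only through $Z_j$, which is common to all columns. Both $Z_j$ and the efficiencies cancel in the score
\begin{equation}
D_j=\ln\frac{m^B_{j+1}\,m^A_j}{m^B_j\,m^A_{j+1}}.\label{score}
\end{equation}

\begin{theorem}[Exact readout]\label{thm1}
The two columns determine $\beta$ and every $D_j$. With $X=e^{\beta\Delta}$ and $\theta=e^{-\kappa/\Lambda}<1$,
\begin{equation}
\left|D_j-\ln\frac{c_0+b_0X^{j+1}}{c_0+b_0X^j}\right|\le\frac{2\theta^j}{\kappa}.\label{Dj}
\end{equation}
Hence $D_j\to\beta\max(\Delta,0)$ as $j\to\infty$, and four columns determine $\nu$ whenever $\Delta_\Gamma\Delta_M\ne0$.
\end{theorem}

\begin{proof}
By Eq.~\eqref{series}, $\beta=-\lim_{p\to\infty}p^{-2}\ln n$, and the $m_j$ are then fixed as Taylor coefficients. Write $m_j^A=\gamma_AZ_je^{-j\beta e_0}A_j$ and $m_j^B=\gamma_BZ_je^{-j\beta e_0}B_j$, where
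\begin{equation}
A_j=\sum_na_ne^{-j\beta(e_n-e_0)},\qquad B_j=\sum_n\left[b_ne^{-j\beta(o_n-e_0)}+c_ne^{-j\beta(e_n-e_0)}\right].\label{AB}
\end{equation}
By Lemma~\ref{lem1}, the ratios $A_j/a_0$ and $B_j/(c_0+b_0X^j)$ lie in $[1,1+\theta^j/\kappa]$. Taking logarithms gives Eq.~\eqref{Dj}. The limit follows, and Eq.~\eqref{nu} gives $\nu$.
\end{proof}

The coefficients can be extracted by vertical filters, which is also the type of operation in the first layer of the CNN of Ref.~\cite{Zhao22}. Let $\mathsf T_l$ be the Chebyshev polynomials, and choose a degree $d$. From a measured column $\hat n(p)$ we compute $\hat m_j=\int F_j(p)\hat n(p)\,dp$, with
\begin{equation}
F_j(p)=\frac{2\beta|p|}{\pi\sqrt{e^{\beta p^2}-1}}\sum_{l=j}^d(-1)^{l-1}\frac{4^jl}{l+j}\binom{l+j}{2j}\mathsf T_l\!\left(2e^{-\beta p^2}-1\right).\label{filter}
\end{equation}
The value of $\beta$ used here is estimated from the wing of the column.

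We next ask how small a gap can be resolved. A rule has \emph{resolution} $\tau$ if it returns the correct $\nu$ for every admissible system with $|\Delta_\Gamma|,|\Delta_M|>\tau$.

\begin{theorem}[Stability]\label{thm2}
Suppose that the four columns are known up to a sufficiently small error $\eta$, uniformly in $p$, and let $L=\ln(1/\eta)$.

(a) For suitable $j$ and $d$ of order $L$, thresholding the score \eqref{score} computed with the filters \eqref{filter} has resolution $C\eta^\alpha$, where $\alpha=\alpha(\Lambda)>0$.

(b) If two admissible systems have signed gaps $\Delta>0\ge\tilde\Delta$ at one symmetric momentum, and their columns $A$ and $B$ agree within $\eta$, then
\begin{equation}
\Delta\le\omega(\eta):=\eta\exp\!\left(C\sqrt L\,\ln L\right)=\eta^{1-o(1)}.\label{omega}
\end{equation}
Consequently there is a rule with resolution $\omega(2\eta)$.
\end{theorem}

The proof is in Secs.~S2 and S3. The two systems in part (b) may differ in their potentials, temperatures, traps and efficiencies. The rule is a consistency test. It declares $\Delta>0$ exactly when some admissible system with signed gap above $\omega(2\eta)$ fits the two columns within $\eta$. If the true signed gap exceeds $\omega(2\eta)$, the true system is such a fit. If it is nonpositive, a fit would lie within $2\eta$ of the true system and contradict Eq.~\eqref{omega}.

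Applying this rule to smoothed images gives our main result (Secs.~S4 and S5).

\begin{theorem}[Nearly optimal detection]\label{thm3}
(a) Let $\xi=s/\sqrt N+s_0$ be sufficiently small, and let $\ell=\ln(1/\xi)$. There is a rule that, under Eq.~\eqref{noise}, returns $\nu$ with probability at least $0.9$ for every admissible system with
\[
|\Delta_\Gamma|,|\Delta_M|>\xi\exp\!\left(C\sqrt\ell\,\ln\ell\right).
\]

(b) Let $\Lambda$ be large enough, and let the noise be Gaussian and white with level $s$ and $s_0=0$. For large $N$ there are two admissible systems that differ only in $\delta$, have different $\nu$, and satisfy $|\Delta_\Gamma|,|\Delta_M|\ge cs/\sqrt N$. Every rule based on the full images errs on one of them with probability at least $1/4$.

(c) Consider the exact grand-canonical states of the trapped gas at fixed temperature and chemical potential. Suppose that the mean atom number is at most $\mathcal N$ for $|\delta-\delta_c|\le h$. If $h\le T/\sqrt{2N\mathcal N}$, every quantum measurement on $N$ copies confuses $\delta_c+h$ with $\delta_c-h$ with probability at least $1/4$, on average over the two cases.
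\end{theorem}

For $s_0=0$ the best possible resolution is thus $N^{-1/2+o(1)}$. Not knowing the lattice, the trap and the temperature costs only a subpolynomial factor, and by part (c) no other measurement improves the exponent. Part (a) also applies to a single pair of images when $s$ and $s_0$ are small. A majority vote over $r$ independent groups of images lowers the failure probability to $e^{-cr}$.

The same rule locates the transition. Suppose that $\Delta$ changes sign once in a known range of detunings, at $\delta_c$, and that $|\Delta|\ge c|\delta-\delta_c|$ there. Bisect the range $O(\ln N)$ times, sharing the images equally and using a majority vote over $O(\ln\ln N)$ groups at each step. With probability at least $0.9$, a step then fails only when its midpoint is within $N^{-1/2+o(1)}$ of $\delta_c$. For $s_0=0$ this yields $\delta_c$ to that accuracy.

\section{Interpret the filters}

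Equation~\eqref{series} shows what the filters measure. Up to a factor independent of $k$, the coefficient $m_j$ is the momentum distribution of a classical gas at temperature $T/j$. It arises from the cyclic exchange of $j$ identical fermions. This is a one-particle counterpart of the virtual cooling of Cotler \emph{et al.} \cite{Cotler19}, where the exchange is performed by interfering $j$ copies of the system. Here the exchange is already present in one cloud, and the vertical width, proportional to $1/\sqrt j$, tells the terms apart. In a Boltzmann gas only $j=1$ survives, which is why the fugacity must be bounded below.

Several ingredients are known. The fugacity series underlies standard fits of Fermi gas profiles \cite{Ketterle08}, and trap potentials are routinely used to scan the chemical potential \cite{Ho10}. The score $D_j$ is a difference of effective masses, as used for Euclidean correlators. The proof of Eq.~\eqref{omega} removes the trap with the cross relation of two-channel blind deconvolution \cite{Xu95}. It removes excited levels with Prony's annihilating polynomials, whose stability has recently been studied for parabolic equations \cite{Katz25}. Two further facts give the nearly linear bound. Only $O(\sqrt L)$ terms must be annihilated, and the two terms that remain have the same sign, so they cannot cancel.

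We finally compare with the rule that supplies the labels of Ref.~\cite{Zhao22}. It calls the band trivial when the polarization $P(q)$ has one sign throughout the Brillouin zone. We take $P(q)$ with the vertical direction integrated out, equal efficiencies, and all diffraction orders summed as in Ref.~\cite{Song18}.

\begin{proposition}\label{prop}
For a three-dimensional gas at any $T>0$ and in any fixed trap, there are shallow lattices $V_\sigma=v\cos^2x$, $\mathcal M=m\cos x$, and an interval of detunings, on which $\nu=1$ but $P(q)<0$ for all $q$.
\end{proposition}

\begin{proof}
Integrating Eq.~\eqref{image} over both transverse momenta shows that $P(q)$ has the sign of $\operatorname{Tr}_q[\sigma_z\Phi(H)]$. The trace is over the fiber of $\ket{q,\uparrow}$, and $\Phi$ is a positive mixture of the strictly convex functions $\ln(1+e^{-\beta(E+u)})$. At $v=m=0$ and $\delta=1$ the trace is
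\[
\sum_{k\in q+2\mathbb Z}\left[\Phi\!\left(k^2+\tfrac12\right)-\tfrac12\Phi\!\left((k+1)^2-\tfrac12\right)-\tfrac12\Phi\!\left((k-1)^2-\tfrac12\right)\right].
\]
The first argument is the mean of the other two, so the trace is strictly negative for every $q$. By continuity this persists in a neighborhood of $(v,m,\delta)=(0,0,1)$. Section~S5 shows that for $0<m\ll v\ll1$ the band is topological just below a detuning $\delta_c$ that tends to $1$.
\end{proof}

The shift can be large. In the shallow and dilute limit, $P(0)$ vanishes at
\[
\delta=T\ln\frac{\sum_le^{-4l^2/T}}{\sum_le^{-(2l+1)^2/T}},
\]
which is about $0.52$ at $T=0.7$, whereas the band inversion is at $\delta=1$. This limit is only an illustration and is not the lattice of Ref.~\cite{Zhao22}. Any classifier that reproduces the polarization rule inherits its shift, and more images do not reduce it.

\section{Conclusion}

We have shown that four columns of thermal time-of-flight images determine the zero-temperature $\mathbb Z_2$ invariant of a 1D Raman lattice, without labels or a calibrated model. Explicit vertical filters remove the thermal shift with a power-law error. A consistency test reaches the resolution $N^{-1/2+o(1)}$, whose exponent is optimal.

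These guarantees are asymptotic. We have not evaluated the constants, so we make no claim about the few images per detuning used in Ref.~\cite{Zhao22}. The consistency test is nonconvex, and we have not bounded its running time. Interactions, temperature drifts and corrections to the local density approximation enter only through the floor $s_0$. Like the Hamiltonian of Ref.~\cite{Zhao22}, our model omits the transverse Raman recoil. Where that recoil matters, motion along it should be frozen, leaving one free transverse direction for the filters. It would be interesting to test the filters on data, to find out whether the subpolynomial factor is necessary, and to extend the readout to symmetry eigenvalues of 2D lattices.

\paragraph*{Supplementary information} The remaining proofs follow.

\paragraph*{Data availability} No data were generated or analyzed.

\section*{Supplement}
\setcounter{equation}{0}
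\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{S1. Proof of Lemma \ref{lem1}}

On either fiber, one spin component $\psi_1$ is $\pi$-periodic and the other, $\psi_2$, is antiperiodic. Each parity sector reduces to the interval $(0,\pi/2)$ with Neumann (N) or Dirichlet (D) conditions at its two ends. The even sector has NN for $\psi_1$ and ND for $\psi_2$. The odd sector has DD for $\psi_1$ and DN for $\psi_2$.

Change the sign of $\psi_2$, so that the coupling is $-\mathcal M<0$. If $(\psi_1,\psi_2)$ is a real ground state of a sector, then $(\phi_1,\phi_2)=(|\psi_1|,|\psi_2|)$ has no greater energy and is also a ground state. It satisfies $-\phi_1''+W_1\phi_1=\mathcal M\phi_2\ge0$ with bounded $W_1$, and similarly for $\phi_2$. By the strong maximum principle, each component is either positive on the open interval or identically zero. If one vanished, the equation would force the other to vanish too. So both are positive, and equality of the energies requires $\psi_1\psi_2>0$. Two such states cannot be orthogonal, so the ground state of each sector is simple.

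Up to normalization, $a_0$ and $c_0$ are the squares of $\int\phi_1$ and $\int\phi_2\cos x$ for the even ground state. Likewise $b_0$ is the square of $\int\phi_2\sin x$ for the odd one. All three are positive.

For uniformity, note that the admissible potential matrices $W$ form a weak-$*$ compact subset of $L^\infty$. The operator $K=(1-\partial_x^2)^{-1/2}$ is compact on the fiber. Hence weak-$*$ convergence $W_n\to W$ implies $\|K(W_n-W)K\|\to0$, and so norm-resolvent convergence. Eigenvalues and simple eigenprojections are therefore continuous on this set, and the five positive quantities have a positive minimum.

Finally $\|W\|\le3\Lambda$, and the free levels are $l^2$ with $l\in\mathbb Z$. The remaining statements follow from the min-max principle. \qed

\subsection*{S2. The filters and Theorem \ref{thm2}(a)}

By the spectral theorem, every column has the form
\begin{equation}
U(t)=\int\frac{ty}{1+ty}\,d\rho(y),\qquad m_j=\int y^jd\rho(y),\label{stielt}
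\end{equation}
where $\rho$ is a positive measure on $(0,e^{4\Lambda^2}]$ and $m_1\le C$. For the four chosen columns, Lemma~\ref{lem1} and admissibility give
\begin{equation}
C^{-j}\le m_j\le C^j,\qquad Z_je^{-j\beta e_0}\ge C^{-j}.\label{size}
\end{equation}
Since $|U'|\le m_1$ on $[0,1]$, we also have, for $\beta,\tilde\beta\in[\Lambda^{-1},\Lambda]$ and $\varepsilon\ge0$,
\begin{equation}
|U(e^{-\beta\varepsilon})-U(e^{-\tilde\beta\varepsilon})|\le C|\beta-\tilde\beta|.\label{rescale}
\end{equation}

\begin{lemma}\label{lem2}
Let $|\hat U-U|\le\eta$ on $[0,1]$, and let $L=\ln(1/\eta)\ge1$. Truncate the expansion of $\hat U$ in the polynomials $\mathsf T_l(2t-1)$ at degree $d=\lceil C_1L\rceil$, with $C_1=C_1(\Lambda)$ large enough. Let $(-1)^{j-1}\hat m_j$ be the coefficient of $t^j$ in the result. Then
\[
|\hat m_j-m_j|\le\eta L\,(CL/j)^{2j}\qquad(1\le j\le L).
\]
\end{lemma}

\begin{proof}
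The coefficient of $t^j$ in $\mathsf T_l(2t-1)$ is $(-1)^{l-j}\frac{4^jl}{l+j}\binom{l+j}{2j}$. Its modulus equals $4^j\prod_{i<j}(l^2-i^2)/(2j)!$, which is at most $(el/j)^{2j}$. The Chebyshev coefficients of $\hat U$ and $U$ differ by at most $2\eta$. The data error therefore contributes at most $2\eta d\,(ed/j)^{2j}$.

By Eq.~\eqref{stielt}, $U$ is analytic and bounded by $C$ on a fixed ellipse with foci $0$ and $1$. Its Chebyshev coefficients thus decay geometrically \cite{Trefethen}, and its truncation error is at most $Ce^{-cd}$ on a smaller ellipse. That ellipse contains a fixed disk around $t=0$. By Cauchy's estimate, truncation contributes at most $C^je^{-cd}\le C^j\eta$.
\end{proof}

The $l$th Chebyshev coefficient is $\frac2\pi\int_0^1\hat U\,\mathsf T_l(2t-1)[t(1-t)]^{-1/2}dt$. Substituting $t=e^{-\beta p^2}$ shows that $\hat m_j$ is the output of the filter \eqref{filter}.

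To prove Theorem~\ref{thm2}(a), put $\varepsilon_0=L/(2\Lambda)$. Let $\hat\beta$ be the logarithm of the ratio of the measured column at $p^2=\varepsilon_0$ and at $p^2=\varepsilon_0+1$, clipped to $[\Lambda^{-1},\Lambda]$. We have $U(t)=m_1t(1+O(t))$ and $\eta^{1/2}\le e^{-\beta\varepsilon_0}\le\eta^{1/(2\Lambda^2)}$. Hence $|\hat\beta-\beta|\le C\eta^{1/(2\Lambda^2)}$. By Eq.~\eqref{rescale}, the data as a function of $e^{-\hat\beta p^2}$ lie within $\eta_1=C\eta^{1/(2\Lambda^2)}$ of $U$.

Apply Lemma~\ref{lem2} with $\eta_1$, and take $j=\lfloor\vartheta\ln(1/\eta_1)\rfloor$. Since $\vartheta\ln(C/\vartheta)\to0$ as $\vartheta\to0$, we can fix $\vartheta>0$ so that $\hat m_j$ and $\hat m_{j+1}$ have relative errors at most $\eta_1^{1/2}$. Together with Eq.~\eqref{Dj}, this gives
\[
\left|\hat D_j-\ln\frac{c_0+b_0X^{j+1}}{c_0+b_0X^j}\right|\le C_2\eta^\alpha
\]
for some $\alpha>0$ and $C_2$. If $\Delta\le0$, the logarithm is nonpositive. If $\Delta>0$, it is at least $\ln[1+\kappa(X-1)]\ge\kappa\beta\Delta$. Declaring $\Delta>0$ when $\hat D_j>C_2\eta^\alpha$ therefore has resolution $C\eta^\alpha$. \qed

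\subsection*{S3. Proof of Theorem \ref{thm2}(b)}

Tildes refer to the second system. Put $J=\lceil\sqrt L\,\rceil$.

\emph{Step 1: the temperatures are close.} This step is symmetric in the two systems, so assume $\beta\le\tilde\beta$. Write $\varepsilon=p^2$ and use column $A$. Truncating Eq.~\eqref{series} after $J$ terms leaves an error at most $m_{J+1}t^{J+1}$, by Eq.~\eqref{stielt}. For both systems this is at most $\eta$ once $\varepsilon\ge\varepsilon_1=C\sqrt L$. The two truncated series thus differ by at most $3\eta$ for $\varepsilon\ge\varepsilon_1$.

Let $S$ be the shift $\varepsilon\to\varepsilon+1$, and let
\[
Q_0(z)=(z-e^{-\tilde\beta})\prod_{j=2}^J(z-e^{-j\beta})(z-e^{-j\tilde\beta}).
\]
The moduli of its coefficients sum to at most $4^J$. The operator $Q_0(S)$ annihilates every term of both truncated series except $m_1e^{-\beta\varepsilon}$. Hence
\[
m_1e^{-\beta\varepsilon_1}Q_0(e^{-\beta})\le3\cdot4^J\eta .
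\]
The first factor of $Q_0(e^{-\beta})$ is at least $c(\tilde\beta-\beta)$. Every other factor is at least $e^{-\beta}-e^{-2\beta}\ge c$. We conclude that $|\tilde\beta-\beta|\le\eta e^{C\sqrt L}$.

\emph{Step 2: the trap cancels.} By Step 1 and Eq.~\eqref{rescale}, $|U-\tilde U|\le\eta e^{C\sqrt L}$ on $[0,1]$ for both columns. Apply Lemma~\ref{lem2} to each system, with the same input $\hat U=U$. For any fixed $C_3$ and all $j\le C_3J$, this gives
\[
|m_j-\tilde m_j|\le\eta e^{C\sqrt L\ln L}.
\]
In the notation of Eq.~\eqref{AB},
\[
m_j^B\tilde m_j^A-m_j^A\tilde m_j^B=\gamma_A\tilde\gamma_B\,Z_je^{-j\beta e_0}\,\tilde Z_je^{-j\tilde\beta\tilde e_0}\,G_j,\qquad G_j=\lambda B_j\tilde A_j-A_j\tilde B_j,
\]
where $\lambda=\gamma_B\tilde\gamma_A/(\gamma_A\tilde\gamma_B)\in[\Lambda^{-4},\Lambda^4]$. Equation~\eqref{size} then yields
\begin{equation}
|G_j|\le\eta e^{C\sqrt L\ln L}\qquad(1\le j\le C_3J).\label{Gsmall}
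\end{equation}

\emph{Step 3: the excited levels are annihilated.} Multiplying out gives $G_j=\sum_iw_iz_i^j$, with positive nodes $z_i$ and $\sum|w_i|\le\lambda+1$. The terms built only from the lowest even and odd levels are
\[
\lambda b_0\tilde a_0X^j+(\lambda c_0\tilde a_0-a_0\tilde c_0)-a_0\tilde b_0Y^j,
\]
where $1<X=e^{\beta\Delta}\le C$ and $Y=e^{\tilde\beta\tilde\Delta}\le1$. Every other term contains an excited level, so its node is at most $\theta X$.

A node that is at least $e^{-J}$ involves one level of each system, lying at most $CJ$ above that system's lowest even level. By Lemma~\ref{lem1} there are at most $(C\sqrt J)^2=O(J)$ such terms. Let $Q(z)$ be the product of $z-z_i$ over the terms that contain an excited level and have $z_i\ge e^{-J}$. Include an additional factor $z-Y$ if $Y\le\theta X$.

The polynomial $Q$ has degree $O(J)$ and all its roots lie in $(0,\theta X]$. Therefore $Q(X)\ge c^J$. Also $Q(Y)\ge0$, because $Y$ is either a root or larger than every root.

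Write $(z-1)Q(z)=\sum_rq_rz^r$, so that $\sum_r|q_r|\le C^J$. Choose $C_3$ so that $J+\deg Q+1\le C_3J$. Then
\[
\sum_rq_rG_{J+r}=\lambda b_0\tilde a_0X^J(X-1)Q(X)+a_0\tilde b_0Y^J(1-Y)Q(Y)+\mathcal R .
\]
The remainder comes from nodes below $e^{-J}$, so $|\mathcal R|\le C^Je^{-J^2}\le C^J\eta$. The first term on the right is at least $c^J(X-1)$, and the second is nonnegative. Bounding the left side by Eq.~\eqref{Gsmall} gives
\[
\beta\Delta\le X-1\le\eta e^{C\sqrt L\ln L},
\]
which proves Eq.~\eqref{omega}. \qed

\subsection*{S4. Proof of Theorem \ref{thm3}(a)}

We first show that $n_\sigma$ extends in each variable, with the other kept real, to an analytic function bounded by $C$ on a strip of half-width $r=r(\Lambda)>0$.

For $p$, use Eq.~\eqref{stielt}. If $|\operatorname{Im}p|\le r$ with $r$ small, then $t=e^{-\beta p^2}$ satisfies either $\operatorname{Re}t\ge0$ or $|t|\le\frac12e^{-4\Lambda^2}$. In both cases $|1+ty|\ge1/2$, and $|t|\le C$.

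For $k$, write the fiber Hamiltonian as $H(k)=(-i\partial_x+k)^2+W$ on a fixed space. If $|\operatorname{Im}k|\le r$, its numerical range lies in the parabolic region
\[
\operatorname{Re}z\ge-3\Lambda-r^2,\qquad|\operatorname{Im}z|\le2r(\operatorname{Re}z+3\Lambda+r^2)^{1/2}.
\]
The function $F(z)=\int f(z+p^2+u)\,dg(u)$ is analytic and bounded by $Ce^{-\beta\operatorname{Re}z}$ where $|\operatorname{Im}z|\le\pi/(2\Lambda)$ or $\operatorname{Re}z\ge2\Lambda$. For small $r$, this set contains the $r$-neighborhood of the parabolic region. On the boundary of that neighborhood the resolvent has norm at most $1/r$ \cite{Kato}. The contour integral for $F(H(k))$ therefore gives the required extension.

We use Bernstein's theorem \cite{Akhiezer}: a function that is analytic and bounded by $C$ on such a strip lies within $C'e^{-c\Omega}$, on the real line, of a bounded entire function of exponential type at most $\Omega$. Choose a real Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-2,2]$. Convolution with $\Omega\varphi(\Omega\,\cdot)$ reproduces these entire functions and has bounded norm on $L^\infty$. Smooth the averaged image with this kernel in both variables, taking $\Omega=C\ell$. The bias is then at most $Cs_0+Ce^{-c\Omega}\le C\xi$.

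Let $\zeta(p)$ be the centered noise in a smoothed column. Equation~\eqref{noise} gives $\mathbb E\zeta^2+\mathbb E\zeta'^2\le C\Omega^4s^2/N$. On the window $|p|\le C\sqrt\ell$, the inequality $\sup\zeta^2\le C\int(\zeta^2+\zeta'^2)$ gives
\[
\mathbb E\sup\zeta^2\le C\ell^{9/2}\xi^2 .
\]
Outside the window the true column is at most $\xi$, and we set the estimate to zero. By Markov's inequality, all four columns are accurate to $\eta=C\ell^3\xi$ with probability at least $0.9$. Theorem~\ref{thm2}(b) completes the proof. \qed

\subsection*{S5. Shallow lattices and Theorem \ref{thm3}(b,c)}

Take $V_\sigma=v\cos^2x$ with $v>0$ small, $\mathcal M=m\cos x$, and $\delta$ near $1$. At $m=0$ the spins decouple. On the $\Gamma$ fiber, up to $O(v^2)$, the two lowest even levels are $v/2+\delta/2$ and $1+3v/4-\delta/2$. The lowest odd level is $1+v/4-\delta/2$. Thus $\Delta_\Gamma=\delta-\delta_c$ near $\delta_c=1-v/4+O(v^2)$, and both crossing levels are simple within their sectors. On the $M$ fiber, $\Delta_M$ is close to $-2$.

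By analytic perturbation theory \cite{Kato}, the crossing persists for small $m>0$, with $\partial_\delta\Delta_\Gamma\ge1/2$ and $\Delta_M\le-1$. So $\nu=1$ just below the crossing and $\nu=0$ just above it. With fixed $\beta$, $g$ and $\gamma_\sigma=1$, this family is admissible for large $\Lambda$.

For part (b), compare $\delta=\delta_c\pm h$. In the eigenbasis of a fiber, the matrix elements of $\partial_\delta F(H)$ are $\frac12(\sigma_z)_{ii'}$ times the divided difference of $F$ at $E_i,E_{i'}$. That divided difference is at most $Ce^{-\beta p^2}e^{-\beta\min(E_i,E_{i'})}$ in modulus. Hence
\[
\|\partial_\delta F(H)\|_{\rm HS}^2\le Ce^{-2\beta p^2}\sum_ie^{-2\beta E_i}\le Ce^{-2\beta p^2}.
\]
The values of $\partial_\delta n_\sigma$ on the fiber are diagonal elements of this operator in the plane-wave basis. Integrating over fibers and $p$ gives $\sum_\sigma\|\partial_\delta n_\sigma\|_2^2\le C$. The relative entropy between the two sets of $N$ images is therefore at most $CNh^2/s^2$. For $h=cs/\sqrt N$ it is at most $1/2$. Pinsker's inequality then bounds the total variation distance by $1/2$, so the average error is at least $1/4$. Both systems have $|\Delta_\Gamma|\ge h/2$.

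For part (c), the detuning couples to $\hat S=(\hat N_\uparrow-\hat N_\downarrow)/2$. In a free-fermion Gibbs state with one-body density matrix $\varrho$,
\[
\operatorname{Var}\hat S=\tfrac14\operatorname{Tr}[\varrho\,\sigma_z(1-\varrho)\sigma_z]\le\mathcal N/4 .
\]
The Duhamel variance is at most the ordinary variance, so $|\partial_\delta\langle\hat S\rangle|\le\beta\mathcal N/4$. The sum of the two relative entropies between the states at $\delta_c\pm h$ equals
\[
2\beta h\left(\langle\hat S\rangle_--\langle\hat S\rangle_+\right)\le\beta^2h^2\mathcal N .
\]
For $N$ copies this is at most $1/2$, and the quantum Pinsker inequality gives the same bound $1/4$. \qed

\end{document}
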